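\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\ri}{\mathrm{i}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\re}{Re}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Linearization of Resonant Parabolic Equations]{Existence and Regularity of Linearization Maps and Spectral Submanifolds for Resonant Parabolic Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Hartman's Theorem, Linear Conjugacy, Resonances, Spectral Submanifold, Reaction--Diffusion Equation, Navier--Stokes Equations}
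\subjclass[2020]{37L10, 37C15, 35K58, 35Q30}

\begin{abstract}
We prove that an evolution equation $\dot u+Au=F(u)$ in a Hilbert space, with $A$ self-adjoint or normal and $F$ a smooth map of the space into itself, is bi-Lipschitz conjugate to its linear part near a linearly stable equilibrium. The conjugacy and its inverse have strongly continuous G\^ateaux derivatives. No spectral gap, non-resonance or compactness is assumed. The theorem applies to reaction--diffusion equations in every dimension and gives spectral submanifolds for all spectral subspaces in one neighborhood. At saddles we obtain a bi-H\"older conjugacy.\\
The proof solves the cohomological equation with a different spectral truncation for each band of decay rates. Two counterexamples mark the limits of the result. A quadratic reaction--diffusion system has no Fr\'echet $C^1$ linearization, and the Navier--Stokes equations in two and three dimensions have no bi-Lipschitz linearization at the state of rest.
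\end{abstract}

\maketitle

\section{Introduction}

How closely does a nonlinear system near an equilibrium resemble its linear part? For smooth contractions of $\mathbb R^n$, Hartman \cite{Hartman} showed that the two are $C^1$-conjugate, whatever the resonances. The same question for a parabolic equation meets three new difficulties. The decay rates are unbounded, there may be infinitely many resonances, and the flow cannot be run backward.

More precisely, let $H$ be a real Hilbert space and consider
\begin{equation}\label{eq}
 \dot u+Au=F(u),\qquad F(0)=0,\quad DF(0)=0,
\end{equation}
where $F$ maps a neighborhood of zero in $H$ into $H$. The operator $A$ is self-adjoint or, more generally, normal, and its real part $\re A$ is bounded below. We write $T(t)=e^{-tA}$ for the linear semigroup and $S_t$ for the local semiflow of mild solutions. A linearization is a local homeomorphism $K$ that solves
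\begin{equation}\label{inv}
 S_t\circ K=K\circ T(t).
\end{equation}
Its restriction to a spectral subspace of $A$ parametrizes an invariant manifold, called a \emph{spectral submanifold}, and linearizes the dynamics on it.

The purpose of this paper is to determine how regular $K$ can be. We show that Hartman's theorem survives for \eqref{eq} if the derivative is required to be continuous in the strong operator topology. It fails in the norm topology. For the Navier--Stokes equations, whose nonlinearity loses a derivative, even bi-Lipschitz linearization fails.

\subsection{Some Remarks on Previous Literature}

Our starting point is the work of Kogelbauer and de la Llave \cite{KL}. For analytic maps in finite dimensions and stable spectral subspaces, they solve \eqref{inv} by convergent logarithmic series and obtain explicit $C^{k,\alpha}$ bounds in the presence of resonances. They propose, as a further goal, to separate the effects of finite-dimensional resonances from obstructions peculiar to infinite dimensions. Their H\"older exponents depend on ratios of contraction rates, which are unbounded for a parabolic equation.

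In Banach spaces, $C^1$ linearization of contractions was proved by Mora and Sol\`a-Morales \cite{MS}, ElBialy \cite{ElBialy}, Rodrigues and Sol\`a-Morales \cite{RS1} and Newhouse \cite{Newhouse}. These results concern invertible linear parts whose spectrum lies in finitely many sufficiently thin annuli. Some hypothesis is needed: an invertible contraction with Jordan blocks of growing size may have no $C^1$ linearization \cite{RS2}. We refer to \cite{RS3} for a survey.

For parabolic equations, topological linearization is already delicate. Lu \cite{Lu} proved it for scalar equations on an interval, and Bates and Lu \cite{BL} for Cahn--Hilliard and phase-field equations, using large gaps in the spectrum. Recently Liu, Lu and Shi \cite{LLS} proved a Hartman--Grobman theorem for the Navier--Stokes equations on $\mathbb T^3$, building on the normal form of Foias and Saut \cite{FS}. Analytic normalizations of evolution equations \cite{Nikolenko} and the theory of smooth spectral submanifolds \cite{CFL,HP,BH} rest on non-resonance conditions. To our knowledge, no Lipschitz or H\"older linearization theorem was available for parabolic equations without conditions on gaps or resonances.

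Several ideas below are borrowed. As in the parameterization method \cite{CFL,KL}, we solve for $K$ and not for $K^{-1}$, so that the unknown appears inside the nonlinearity. Splitting a forcing term into parts integrated forward and backward in time goes back to Sternberg \cite{Sternberg} and Hartman \cite{Hartman}. Our spectral envelopes are a variant of Tao's frequency envelopes \cite{Tao}. The Navier--Stokes counterexample uses enhanced dissipation by shear flows \cite{CKRZ,BW}. The new ingredient is a space of maps in which the cohomological equation can be solved for all decay rates at once and without loss.

We say that a map $z$ is of class $C^1_s$ if it has a bounded linear G\^ateaux derivative $Dz(x)$ at every point and $(x,a)\mapsto Dz(x)a$ is continuous. On a finite-dimensional domain this is the class $C^1$. The main result is the following.

\begin{theorem}\label{main}
Let $\re A\geq\lambda_0>0$, and let $F$ be $C^2$ near zero with Lipschitz second derivative. There are a ball $U\subset H$ centered at zero and a map $K:U\to H$ with $K(0)=0$ and the following properties.
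\begin{enumerate}
\item[(i)] $\Lip(K-\Id)\leq1/2$. In particular, $K$ is a bi-Lipschitz homeomorphism onto a neighborhood of zero.
\item[(ii)] Equation \eqref{inv} holds on $U$ for all $t\geq0$.
\item[(iii)] $K$ and $K^{-1}$ are of class $C^1_s$, and $\|DK(x)-\Id\|\to0$ as $x\to0$.
\end{enumerate}
\end{theorem}

\begin{corollary}[Spectral submanifolds]\label{ssm}
Under the assumptions of Theorem~\ref{main}, let $P$ be any orthogonal projection commuting with the semigroup. Then $\mathcal W_P=K(U\cap PH)$ is a forward invariant Lipschitz graph tangent to $PH$ at zero. It is $C^1$ if $P$ has finite rank. If $P$ is the spectral projection of $\re A$ for $(-\infty,\mu]$, then for every $u\in K(U)$ there is $u'\in\mathcal W_P$ with
\[
 \|S_tu-S_tu'\|\leq3e^{-\mu t}\|u\|,\qquad t\geq0 .
\]
\end{corollary}

The neighborhood and the constant in Corollary~\ref{ssm} do not depend on $\mu$, and the spectrum need not have a gap at $\mu$.

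At a saddle, $C^1$ linearization fails already in $\mathbb R^3$ \cite{Hartman}. Our method gives the following substitute.

\begin{theorem}\label{saddle}
Let $0\notin\sigma(\re A)$, and let $F$ have five bounded derivatives near zero. There is a homeomorphism $K$ between neighborhoods of zero, H\"older continuous together with its inverse, such that $K(0)=0$ and $S_tK(x)=K(T(t)x)$ as long as the linear orbit stays in the domain of $K$. On the translates of the stable subspace, $K$ is uniformly bi-Lipschitz.
\end{theorem}

Both theorems apply to $u_t=\Delta u+g(x,u)$ on closed manifolds of any dimension, and on bounded domains of dimension at most three, see Example~\ref{ex_rd}. The last result shows that Theorem~\ref{main} can be improved neither in its conclusion nor by admitting first-order nonlinearities. We put $\mathbb T=\mathbb R/2\pi\mathbb Z$.

\begin{theorem}\label{sharp}
\begin{enumerate}
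\item[(a)] In $H^1(\mathbb T)^3$, the system
\begin{equation}\label{pqr}
 p_t=p_{xx}-p,\qquad q_t=q_{xx}-q,\qquad r_t=r_{xx}-2r+pq
\end{equation}
satisfies the assumptions of Theorem~\ref{main}. No Fr\'echet $C^1$ local diffeomorphism fixing zero conjugates it to its linear part.
\item[(b)] Let $d\in\{2,3\}$ and $\alpha\geq1$. Let $S_t$ be the semiflow of the unforced Navier--Stokes equations with viscosity one, in the space of divergence-free $H^\alpha$ fields of mean zero on $\mathbb T^d$. No bi-Lipschitz homeomorphism $K$ from a ball centered at zero onto a neighborhood of zero satisfies $K(0)=0$ and $S_1\circ K=K\circ e^{\Delta}$.
\end{enumerate}
\end{theorem}

Our proof of Theorem~\ref{main} has two steps. First, we solve the linear cohomological equation. For the component of the solution with decay rate about $n$, we separate the modes slower than $n$, which can be followed backward in time, from the faster ones, whose effect can be integrated forward. Second, we show that the estimates needed to sum over $n$ are preserved by composition with $F$, and conclude by a contraction.

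The paper is organized as follows. Section~\ref{notation} introduces envelopes and function spaces. Section~\ref{prelim} formulates the problem and estimates the nonlinearity. Section~\ref{cohom} solves the cohomological equation. Section~\ref{existence} proves Theorems~\ref{main} and~\ref{saddle}, Section~\ref{examples} proves Theorem~\ref{sharp}, and Section~\ref{conclusion} lists open questions.

\section{Notation and Basic Definitions}\label{notation}

We write $B$ for the open unit ball of $H$ and $C$ for constants that may change from line to line. The chain rule and the fundamental theorem of calculus along segments hold for $C^1_s$ maps. For $F:2B\to H$ with $F(0)=0$ and $DF(0)=0$, we put
\[
 \|F\|_{2,1}=\sup\|D^2F\|+\Lip D^2F .
\]

Until Section~\ref{sec_saddle} we consider the stable case. After rescaling time we may assume $\re A\geq4$. For $n,m\in\mathbb Z$, let $R_n$ be the spectral projection of $\re A$ for $[n,n+1)$, and let
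\[
 P_m=\sum_{n\leq m}R_n,\qquad Q_m=\Id-P_m .
\]
These projections commute with $T(t)$, and $T(t)$ extends to a group on each $P_mH$. Since $\|T(t)x\|=\|e^{-t\re A}x\|$, we have for $t\geq0$
\begin{equation}\label{rates}
 \|T(t)\|\leq e^{-4t},\quad \|T(t)Q_{m-1}\|\leq e^{-mt},\quad \|T(-t)P_m\|\leq e^{(m+1)t}.
\end{equation}
We abbreviate $x_t=T(t)x$ and $a_t=T(t)a$.

\subsection{Spectral Envelopes}

Put $\kappa_j=(1+|j|)^{-3/2}$ and $w(t)=1+t^{-3/4}$. The \emph{envelope} of $a\in H$ is the sequence
\[
 \rho_m(a)=\Big(\sum_{n}\kappa_{m-n}\|R_na\|^2\Big)^{1/2},\qquad m\in\mathbb Z .
\]
The exponent $3/2$ makes $\kappa$ summable and $w$ locally integrable.

\begin{lemma}\label{env}
We have $\rho_m(P_ja)\leq\rho_m(a)$ and $\rho_{m\pm1}(a)\leq C\rho_m(a)$. Moreover,
\begin{equation}\label{envsum}
 \sum_m\rho_m(a)^2\leq C\|a\|^2,\qquad \sum_n\kappa_{m-n}\rho_n(a)^2\leq C\rho_m(a)^2,
\end{equation}
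and for $t>0$,
\begin{align}
 \|T(t)Q_ma\|&\leq Cw(t)e^{-mt}\rho_m(a),\label{fwd}\\
 e^{-nt}\|T(-t)P_{n-2}a\|&\leq Cw(t)e^{-t/2}\rho_n(a).\label{bwd}
\end{align}
\end{lemma}

\begin{proof}
The first assertions and \eqref{envsum} follow from $\kappa_{j\pm1}\leq C\kappa_j$, $\sum\kappa_j<\infty$ and $\kappa*\kappa\leq C\kappa$. For $j\geq0$ we have $e^{-jt/2}\leq Cw(t)^2\kappa_j$. The square of the left side of \eqref{fwd} is at most $e^{-2mt}\sum_{j\geq1}e^{-2jt}\|R_{m+j}a\|^2$, which proves \eqref{fwd}. The square of the left side of \eqref{bwd} is at most $\sum_{j\geq2}e^{-2(j-1)t}\|R_{n-j}a\|^2$, and $2(j-1)\geq1+j/2$ for $j\geq2$.
\end{proof}

\subsection{Function Spaces}

For use at saddles, we let all maps depend on a time parameter $\tau$. A reader interested only in Theorem~\ref{main} may ignore $\tau$ and set $\eta=0$ below.

Let $E$ be a Banach space. We call $z:\mathbb R\times B\to E$ \emph{admissible} if $z(\tau,0)=0$, each $z(\tau,\cdot)$ is $C^1_s$, and $Dz(\tau,x)a$ is continuous in $(\tau,x,a)$. Here $D$ is the derivative in $x$. For $x\in B$, $a\in H$, $m\in\mathbb Z$ and $t\geq0$, put
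\begin{equation}\label{delta}
 \delta_mz(t)=\big[Dz(\tau+t,x_t)-Dz(\tau+t,P_mx_t)\big]P_ma_t .
\end{equation}
This mixed difference measures how the fast modes of $x$ affect the derivative in slow directions. We also put
\[
 \sigma_m=\rho_m(a)+\|a\|\rho_m(x),\qquad \sigma'_m=\|x\|\rho_m(a)+\|a\|\rho_m(x).
\]
Note that $\|x\|\sigma_m\leq\sigma'_m\leq\sigma_m$.

\begin{definition}
Let $\eta\in\{0,1/4\}$. Each of the following spaces consists of admissible maps. Its norm is the least $c$ for which the stated inequalities hold for all $\tau,x,a,m,n$ and $t>0$.

The space $\mathcal Z_\eta(E)$ is defined by
\begin{equation}\label{Z}
 \|Dz(\tau,x)\|\leq ce^{\eta|\tau|},\qquad
 \|\delta_mz(t)\|\leq ce^{\eta(|\tau|+t)}w(t)e^{-mt}\sigma_m .
\end{equation}
The space $\mathcal X_\eta$ consists of $H$-valued maps satisfying \eqref{Z} and
\begin{equation}\label{X}
 \|R_nDz(\tau,x)a\|\leq ce^{\eta|\tau|}\sigma_n .
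\end{equation}
The space $\mathcal Y_\eta$ consists of $H$-valued maps $f$ that vanish for $\|x\|\geq3/4$ and satisfy
\begin{equation}\label{Y}
 \|Df(\tau,x)\|\leq ce^{\eta|\tau|}\|x\|,\qquad
 \|\delta_mf(t)\|\leq ce^{\eta(|\tau|+t)}w(t)e^{-(m+4)t}\sigma'_m .
\end{equation}
We extend such $f$ by zero to all $x\in H$.
\end{definition}

The space $\mathcal X_0$ is complete, because convergence in it implies uniform convergence of $Dz$ in operator norm. The norms with $\eta=1/4$ are dominated by those with $\eta=0$. The map $(\tau,x)\mapsto x$ has norm at most one in $\mathcal Z_0(H)$.

\section{Preliminaries and Formulation of the Problem of Linear Conjugacy}\label{prelim}

\subsection{Formulation of the Problem}

We consider the time-dependent equation
\begin{equation}\label{nonaut}
 \dot u+Au=F(\tau,u),
\end{equation}
where $F(\tau,\cdot):2B\to H$ vanishes at zero with its derivative and depends continuously on $\tau$ in the norm $\|\cdot\|_{2,1}$. We write
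\[
 |F|_\eta=\sup_\tau e^{-\eta|\tau|}\|F(\tau,\cdot)\|_{2,1}
\]
and assume $|F|_0<\infty$. Fix $\chi:H\to[0,1]$, smooth with bounded derivatives, equal to one for $\|x\|\leq1/2$ and to zero for $\|x\|\geq3/4$. We seek $K=x+k(\tau,x)$, where $k$ solves the \emph{cohomological equation}
\begin{equation}\label{coh}
 k(\tau+t,x_t)=T(t)k(\tau,x)+\int_0^tT(t-s)f(\tau+s,x_s)\,ds,\qquad x\in B,\ t\geq0,
\end{equation}
with forcing
\[
 f=\mathcal N_F(k),\qquad \mathcal N_F(k)(\tau,x)=\chi(x)F\big(\tau,x+k(\tau,x)\big).
\]
For $\|x\|\leq1/2$, this says that $K$ carries the linear orbit of $x$ to a mild solution of \eqref{nonaut}.

\subsection{Compositions and Products}

The key point is that a product of two elements of $\mathcal Z$ gains the factor $e^{-4t}$ required in \eqref{Y}.

\begin{lemma}\label{alg}
\begin{enumerate}
\item[(a)] Let $z\in\mathcal Z_0(E)$ have norm at most $3$ and take values in an open convex set $\Omega$. Let $\Phi(\tau,\cdot):\Omega\to E'$ be $C^1$, with $\Phi(\tau,0)=0$, with $D\Phi$ jointly continuous, and with $\sup\|D\Phi(\tau,\cdot)\|+\Lip D\Phi(\tau,\cdot)\leq\beta e^{\eta|\tau|}$. Then $\|\Phi(\tau,z)\|_{\mathcal Z_\eta}\leq C\beta$.
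\item[(b)] Let $z\in\mathcal Z_{\eta_1}(\mathcal L(H))$ vanish for $\|x\|\geq3/4$, and let $z'\in\mathcal Z_{\eta_2}(H)$, where $\eta_1+\eta_2=\eta$. Then $\|zz'\|_{\mathcal Y_\eta}\leq C\|z\|_{\mathcal Z_{\eta_1}}\|z'\|_{\mathcal Z_{\eta_2}}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first inequalities in \eqref{Z} and \eqref{Y} follow from the chain and product rules. For the second ones, omit the argument $\tau+t$ and write $\bar x=x_t$, $\tilde x=P_mx_t$, $\bar a=P_ma_t$. By \eqref{rates} and \eqref{fwd},
\begin{equation}\label{gain}
 \|\bar x-\tilde x\|\,\|\bar a\|\leq Cw(t)e^{-(m+4)t}\|a\|\rho_m(x).
\end{equation}
In (a),
\[
 \delta_m(\Phi\circ z)=\big[D\Phi(z(\bar x))-D\Phi(z(\tilde x))\big]Dz(\bar x)\bar a+D\Phi(z(\tilde x))\,\delta_mz .
\]
The first term is controlled by \eqref{gain} and the second by \eqref{Z}. In (b),
\begin{align*}
 \delta_m(zz')={}&(\delta_mz)\,z'(\bar x)+z(\bar x)\,\delta_mz'\\
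 &+\big(Dz(\tilde x)\bar a\big)\big[z'(\bar x)-z'(\tilde x)\big]+\big[z(\bar x)-z(\tilde x)\big]Dz'(\tilde x)\bar a .
\end{align*}
For the first line use \eqref{Z}, $\|\bar x\|\leq e^{-4t}\|x\|$ and $\|x\|\sigma_m\leq\sigma'_m$. For the second use \eqref{gain}. In all cases the weights combine correctly because $|\tau+t|\leq|\tau|+t$.
\end{proof}

\begin{lemma}\label{nonlin}
If $k,k'\in\mathcal X_0$ have norm at most $1/2$, then
\[
 \|\mathcal N_F(k)\|_{\mathcal Y_\eta}\leq C|F|_\eta,\qquad
 \|\mathcal N_F(k)-\mathcal N_F(k')\|_{\mathcal Y_\eta}\leq C|F|_0\|k-k'\|_{\mathcal X_\eta}.
\]
\end{lemma}

\begin{proof}
Put $\Phi(\tau,x,u)=\chi(x)DF(\tau,u)$ on $B\times2B$. It satisfies the assumptions of Lemma~\ref{alg}(a) with $\beta=C|F|_\eta$. With $K=x+k$ and $K_\theta=x+\theta k+(1-\theta)k'$, we have
\begin{align*}
 \mathcal N_F(k)&=\int_0^1\Phi(\tau,x,\theta K)\,K\,d\theta,\\
 \mathcal N_F(k)-\mathcal N_F(k')&=\int_0^1\Phi(\tau,x,K_\theta)\,(k-k')\,d\theta .
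\end{align*}
Apply both parts of Lemma~\ref{alg} to the integrands, with the weight $\eta$ on the first factor in the first formula and on the second factor in the second. The inequalities \eqref{Y} are preserved by integration in $\theta$.
\end{proof}

\section{Solution of the Cohomological Equation by Spectral Truncation}\label{cohom}

For $f\in\mathcal Y_\eta$ and $x\in B$, define
\begin{equation}\label{G}
\begin{split}
 k_n(\tau,x)={}&\int_0^\infty T(s)R_nf\big(\tau-s,T(-s)P_{n-2}x\big)\,ds\\
 &-\int_0^\infty T(-s)R_n\big[f(\tau+s,x_s)-f(\tau+s,P_{n-2}x_s)\big]\,ds .
\end{split}
\end{equation}
The semigroup is inverted only on subspaces where $\re A$ is bounded, and no difference of eigenvalues is divided by.

\begin{proposition}\label{linear}
The series $k=\mathcal Gf:=\sum_nk_n$ defines a bounded linear operator $\mathcal G:\mathcal Y_\eta\to\mathcal X_\eta$, and $k$ solves \eqref{coh}. If $f\in\mathcal Y_0$, then $\|Dk(\tau,x)\|\to0$ as $x\to0$.
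\end{proposition}

\begin{proof}
Let $f$ have norm one.

\emph{Step 1: the components.} The first integral in \eqref{G} converges because $\|f(\tau,\cdot)\|\leq e^{\eta|\tau|}$. The bracket in the second has norm at most $e^{\eta(|\tau|+s)}e^{-(n+3)s}$ by \eqref{Y} and \eqref{rates}, so that integral converges too.

By \eqref{bwd}, the derivative of the first integrand in the direction $a$ has norm at most
\begin{equation}\label{first}
 C\,\big\|Df\big(\tau-s,T(-s)P_{n-2}x\big)\big\|\,w(s)e^{-s/2}\rho_n(a).
\end{equation}
The factor $\|Df\|$ is at most $e^{\eta(|\tau|+s)}$. With $m=n-2$, the derivative of the bracket in the second integrand is
\[
 Df(\tau+s,x_s)Q_ma_s+\delta_mf(s).
\]
By \eqref{Y} and \eqref{fwd}, its norm is at most $Ce^{\eta(|\tau|+s)}w(s)e^{-(m+4)s}\sigma'_m$. Since $\|T(-s)R_n\|\leq e^{(m+3)s}$, the derivative of the second integrand has norm at most
\begin{equation}\label{second}
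 Ce^{\eta(|\tau|+s)}w(s)e^{-s}\sigma'_n .
\end{equation}
Both \eqref{first} and \eqref{second} are integrable in $s$. By dominated convergence, $k_n$ is admissible and
\begin{equation}\label{kn}
 \|Dk_n(\tau,x)a\|\leq Ce^{\eta|\tau|}\sigma_n .
\end{equation}

\emph{Step 2: the sum.} The $k_n$ take values in mutually orthogonal subspaces, and $\sum\sigma_n^2\leq C\|a\|^2$ by \eqref{envsum}. The tails of this series are continuous in $(x,a)$ and decrease to zero, so they tend to zero uniformly on compact sets. Hence $k$ is admissible and satisfies \eqref{X} and the first inequality in \eqref{Z}.

Replace $(\tau,x)$ by $(\tau+t,x_t)$ in \eqref{G} and change variables. The first integral becomes $T(t)$ times its former value, plus
\[
 \int_0^tT(t-s)R_nf(\tau+s,P_{n-2}x_s)\,ds .
\]
The second term becomes $T(t)$ times its former value, plus
\[
 \int_0^tT(t-s)R_n\big[f(\tau+s,x_s)-f(\tau+s,P_{n-2}x_s)\big]\,ds .
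\]
Adding them gives the $n$-th component of \eqref{coh}.

\emph{Step 3: the mixed difference.} Fix $m$ and put $y(t)=\delta_mk(t)$ and $g(t)=\delta_mf(t)$. Subtract \eqref{coh} at $P_mx$ from \eqref{coh} at $x$, and differentiate in the direction $P_ma$. This gives
\begin{equation}\label{duh}
 y(t)=T(t)y(0)+\int_0^tT(t-s)g(s)\,ds .
\end{equation}
For $n\leq m$ we have $P_{n-2}P_m=P_{n-2}$. The truncated terms in \eqref{G} are therefore the same at $x$ and at $P_mx$, and
\[
 P_my(0)=-\int_0^\infty T(-s)P_mg(s)\,ds .
\]
Together with \eqref{duh}, this yields
\[
 y(t)=T(t)Q_my(0)+\int_0^tT(t-s)Q_mg(s)\,ds-\int_t^\infty T(t-s)P_mg(s)\,ds .
\]
By \eqref{rates} and \eqref{Y}, both integrals have norm at most $Ce^{\eta|\tau|}e^{-mt}\sigma_m$.

For the remaining term, apply \eqref{kn} at $x$ and at $P_mx$, in the direction $P_ma$. Projections decrease envelopes, so $\|R_ny(0)\|\leq Ce^{\eta|\tau|}\sigma_n$. The second inequality in \eqref{envsum} gives $\rho_m(y(0))\leq Ce^{\eta|\tau|}\sigma_m$. By \eqref{fwd},
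\[
 \|T(t)Q_my(0)\|\leq Ce^{\eta|\tau|}w(t)e^{-mt}\sigma_m .
\]
This proves the second inequality in \eqref{Z}.

\emph{Step 4: the derivative near zero.} Let $\eta=0$. The terms \eqref{second} contribute at most $C\|x\|$ to $\|Dk(\tau,x)\|$. The term \eqref{first} vanishes if $P_{n-2}x=0$. Otherwise, $r(s)=\|T(-s)P_{n-2}x\|$ is increasing and logarithmically convex, and it equals one at some $s_0>0$. The factor $\|Df\|$ in \eqref{first} vanishes for $s\geq s_0$. For $s\leq s_0$ it is at most $r(s)\leq\|x\|^{1-s/s_0}$.

Let $0<\theta\leq1/2$, and split the integral of \eqref{first} at $(1-\theta)s_0$. It is at most
\[
 C\big(\|x\|^\theta+\theta s_0w(s_0/2)e^{-s_0/4}\big)\rho_n(a)\leq C\big(\|x\|^\theta+\theta\big)\rho_n(a).
\]
Summing squares over $n$ gives $\|Dk(\tau,x)\|\leq C(\|x\|^\theta+\theta)$, and $\theta$ is arbitrary.
\end{proof}

\section{Proof of the Existence of Linearization Maps}\label{existence}

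\subsection{The Fixed-Point Problem}

\begin{proposition}\label{fixed}
There is $\varepsilon_0>0$ such that, for $|F|_0\leq\varepsilon_0$, the equation $k=\mathcal G\mathcal N_F(k)$ has a unique solution $k_F$ in the closed ball of radius $1/2$ in $\mathcal X_0$. Put $K_F(\tau,x)=x+k_F(\tau,x)$.
\begin{enumerate}
\item[(a)] For $\|x\|\leq1/2$, the curve $t\mapsto K_F(\tau+t,x_t)$, $t\geq0$, is a mild solution of \eqref{nonaut} starting at time $\tau$.
\item[(b)] Translating $F$ in $\tau$ translates $K_F$ by the same amount.
\item[(c)] If also $|F'|_0\leq\varepsilon_0$, then $\sup_{x\in B}\|K_F(0,x)-K_{F'}(0,x)\|\leq C|F-F'|_{1/4}$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Lemma~\ref{nonlin} and Proposition~\ref{linear}, $\mathcal G\mathcal N_F$ maps the ball into itself and is a contraction when $\varepsilon_0$ is small. Part (a) is \eqref{coh}. Part (b) follows from uniqueness, since the norm of $\mathcal X_0$ and the operator $\mathcal G$ are invariant under translations. For (c), write
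\[
 k_F-k_{F'}=\mathcal G\big[\mathcal N_F(k_F)-\mathcal N_F(k_{F'})\big]+\mathcal G\mathcal N_{F-F'}(k_{F'}).
\]
In $\mathcal X_{1/4}$, the first term has norm at most $C\varepsilon_0\|k_F-k_{F'}\|_{\mathcal X_{1/4}}$ and can be absorbed on the left. The second has norm at most $C|F-F'|_{1/4}$.
\end{proof}

\subsection{Proof of the Main Theorem and Its Corollary}

\begin{proof}[Proof of Theorem~\ref{main}]
The dilation $u\mapsto\varepsilon u$ replaces $F$ by $\varepsilon^{-1}F(\varepsilon u)$, whose norm $\|\cdot\|_{2,1}$ is $O(\varepsilon)$. For small $\varepsilon$, Proposition~\ref{fixed} applies, and $K=K_F$ is independent of $\tau$ by part (b). Take $U=\frac12B$. Property (ii) is part (a), and (i) follows from \eqref{Z}. The map $K$ is $C^1_s$, and $\|DK(x)-\Id\|\to0$ by Proposition~\ref{linear}.

It remains to treat the inverse. We have $\|DK(x)^{-1}\|\leq2$, so $DK(x)^{-1}b$ is continuous in $(x,b)$. With $a=DK(x)^{-1}b$, we have $K(x+ha)=K(x)+hb+o(h)$. Since $K^{-1}$ is Lipschitz, $K^{-1}(K(x)+hb)=x+ha+o(h)$. Thus $K^{-1}$ is $C^1_s$. Undoing the dilation preserves all these properties.
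\end{proof}

\begin{proof}[Proof of Corollary~\ref{ssm}]
Invariance follows from (ii), and tangency and differentiability follow from (iii). By (i), the map $PK$ is bi-Lipschitz from $U\cap PH$ onto an open subset of $PH$, so $\mathcal W_P$ is a Lipschitz graph. For $u=K(x)$, take $u'=K(Px)$. Then $\|S_tu-S_tu'\|\leq\frac32e^{-\mu t}\|x\|$ and $\|x\|\leq2\|u\|$.
\end{proof}

\subsection{Proof of the Theorem on Saddles}\label{sec_saddle}

\begin{proof}[Proof of Theorem~\ref{saddle}]
Write $H=E_-\oplus E_+$ for the stable and unstable subspaces, with projections $\pi_\mp$. Rescale time so that $\re A\geq4$ on $E_-$ and $\re A\leq-9$ on $E_+$. After a dilation and a cutoff, $F$ is defined on $H$, vanishes outside $2B$, and is bounded by a small $\varepsilon$ together with its first five derivatives. Constants may now depend on $A$.

\emph{Step 1: reduction to a skew product.} We use the standard Lyapunov--Perron construction, see \cite{CLL}, and recall the estimates we need. For $p\in H$ and $x\in E_-$, consider
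\[
 z(t)=T(t)x+\int_0^tT(t-s)\pi_-g(s)\,ds-\int_t^\infty T(t-s)\pi_+g(s)\,ds,
\]
where $g(s)=F(S_sp+z(s))-F(S_sp)$. The right side is a contraction on bounded continuous functions and has four bounded derivatives there. Hence $\psi(x;p)=\pi_+z(0)$ satisfies $\psi(0;p)=0$ and $\|D_x^j\psi\|\leq C\varepsilon$ for $1\leq j\leq4$. The graph of $x\mapsto p+x+\psi(x;p)$ is the \emph{leaf} of all points whose forward orbits stay at bounded distance from that of $p$.

Choose $b\geq1$ with $\Lip S_t\leq e^{bt}$. The equation is also a contraction in the norm $\sup_te^{-t}\|z(t)\|$. Replacing $p$ by $p'$ changes $g(s)$, for fixed $z$, by at most $C\varepsilon\min\{1,e^{bs}\|p-p'\|\}$. Therefore
\begin{equation}\label{psi}
 \|\psi(x;p)-\psi(x;p')\|\leq C\varepsilon\|p-p'\|^{1/b}.
\end{equation}

In the same way, the solutions that are bounded for negative times fill an invariant graph $\Gamma(y)=y+\gamma(y)$ over $E_+$. Here $\gamma(0)=0$ and $\|D^j\gamma\|\leq C\varepsilon$ for $1\leq j\leq4$. The graph carries the complete flow $\varphi_t$ of $\dot y+Ay=\pi_+F(\Gamma(y))$. Enlarging $b$, we have $\Lip\varphi_t\leq e^{bt}$ and $\Lip\varphi_{-t}\leq e^{-8t}$ for $t\geq0$.

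The leaf of $p$ meets the graph at the unique solution of the contraction $y=\pi_+p+\psi(\gamma(y)-\pi_-p;p)$. By \eqref{psi}, this solution is locally H\"older continuous in $p$. Consequently,
\[
 \Pi(x,y)=\Gamma(y)+x+\psi(x;\Gamma(y))
\]
is a locally bi-H\"older homeomorphism of $E_-\times E_+$ onto $H$, bi-Lipschitz in $x$. In these coordinates $y$ moves by $\varphi_t$, and
\begin{equation}\label{skew}
 \dot x+Ax=G(x,\varphi_ty),\qquad G(x,y)=\pi_-\big[F(\Pi(x,y))-F(\Gamma(y))\big].
\end{equation}
The function $G$ and its first four derivatives in $x$ are bounded by $C\varepsilon$. It is H\"older continuous in $y$, uniformly in $x$, with exponent $1/b$ and constant $C\varepsilon$. Put $\delta=1/(8b)$. By interpolation between the supremum norm and the fourth derivative, $D_x^jG$ is $2\delta$-H\"older in $y$ for $j\leq3$, with constant $C\varepsilon$. Finally, $G(0,y)=0$, and $L(y)=D_xG(0,y)$ satisfies
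\[
 \|L(y)\|\leq C\varepsilon\|y\|,\qquad L(y)=0\quad\text{for }\|y\|\geq2 .
\]

\emph{Step 2: removal of the linear term.} We use the notation of Section~\ref{notation} on $E_-$. Let $\Theta$ be a bounded $\delta$-H\"older map from $\mathcal D=\{\|y\|\leq3\}$ to $\mathcal L(E_-)$. Put $M=L(\Id+\Theta)$, extended by zero, and define $\widehat\Theta$ on $\mathcal D$ by
\begin{align*}
 R_n\widehat\Theta(y)a={}&\int_0^\infty T(s)R_nM(\varphi_{-s}y)T(-s)P_{n+2}a\,ds\\
 &-\int_0^\infty T(-s)R_nM(\varphi_sy)T(s)Q_{n+2}a\,ds .
\end{align*}
This is \eqref{G} for a linear forcing, with the truncation moved from $n-2$ to $n+2$. By \eqref{bwd} and \eqref{fwd}, the two integrands have norms at most
\[
 C\|M(\varphi_{-s}y)\|w(s)e^{7s/2}\rho_n(a)\quad\text{and}\quad C\|M(\varphi_sy)\|w(s)e^{-s}\rho_n(a).
\]
The same bounds hold for differences in $y$, with differences of $M$ in place of $M$.

Suppose $\Theta$ has H\"older norm at most one. Then $M$ is bounded and $\delta$-H\"older on $E_+$, with constants $C\varepsilon$. Since $L$ is $2\delta$-H\"older and $O(\|y\|)$, we have on $\mathcal D$
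\[
 \|M(y)-M(y')\|\leq C\varepsilon\|y-y'\|^\delta\max\{\|y\|,\|y'\|\}^{1/2}.
\]
Thus the differences of $M$ are at most $C\varepsilon e^{-4s}\|y-y'\|^\delta$ along backward orbits and $C\varepsilon e^{s/8}\|y-y'\|^\delta$ along forward orbits. Taking $y'=0$ bounds $M$ itself. All integrals converge, and by \eqref{envsum} the H\"older norm of $\widehat\Theta$ is at most $C\varepsilon$.

The map $\Theta\mapsto\widehat\Theta$ is affine, so it is a contraction for small $\varepsilon$. Let $\Theta$ be its fixed point and put $\Psi=\Id+\Theta$. The change of variables in Step 2 of Proposition~\ref{linear} shows that
\[
 \Psi(\varphi_ty)\,T(t-s)\,\Psi(\varphi_sy)^{-1}
\]
is the evolution operator of $\dot x+Ax=L(\varphi_ty)x$, as long as the base orbit stays in $\mathcal D$.

\emph{Step 3: removal of the nonlinear terms.} Let $\zeta$ be a Lipschitz cutoff, equal to one for $\|y\|\leq1$ and to zero for $\|y\|\geq2$. By variation of constants, while $\|\varphi_ty\|\leq1$ the substitution $x=\Psi(\varphi_ty)\tilde x$ turns \eqref{skew} into the equation with right side $\widetilde G(\tilde x,\varphi_ty)$, where
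\[
 \widetilde G(x,y)=\zeta(y)\Psi(y)^{-1}\big[G(\Psi(y)x,y)-L(y)\Psi(y)x\big].
\]
This function vanishes at $x=0$ with its derivative. In the norm $\|\cdot\|_{2,1}$ it is $O(\varepsilon)$ and $\delta$-H\"older in $y$.

Apply Proposition~\ref{fixed} to $F_y(\tau,x)=\widetilde G(x,\varphi_\tau y)$ and put $K_y=K_{F_y}(0,\cdot)$. By parts (a) and (b), $t\mapsto K_{\varphi_ty}(x_t)$ solves the transformed equation. Since $b\delta<1/4$, we have $|F_y-F_{y'}|_{1/4}\leq C\|y-y'\|^\delta$. By part (c), $K_y$ is H\"older continuous in $y$. It is uniformly bi-Lipschitz in $x$, so $(x,y)\mapsto(\Psi(y)K_y(x),y)$ is bi-H\"older near zero.

Finally, Theorem~\ref{main}, applied to the reversed flow on $E_+$, gives a bi-Lipschitz local conjugacy $K_+$ from $T(t)|_{E_+}$ to $\varphi_t$. The required map is
\[
 K(x+\xi)=\Pi\big(\Psi(y)K_y(x),y\big),\qquad y=K_+(\xi),\quad x\in E_-,\ \xi\in E_+,
\]
restricted to a neighborhood on which the cutoffs are inactive.
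\end{proof}

\section{Examples and Counterexamples}\label{examples}

\begin{example}[Reaction--diffusion equations]\label{ex_rd}
Let $u_*$ be a smooth equilibrium of $u_t=\Delta u+g(x,u)$, with $g$ smooth, and put $A=-\Delta-g_u(x,u_*)$. On a closed Riemannian manifold of dimension $d$, take the Sobolev space $H^\alpha$ with $\alpha>d/2$. On a smooth bounded domain with $d\leq3$ and Dirichlet conditions, take $H^2\cap H^1_0$ and $\alpha=2$.

In both cases $\|(A+c)^{\alpha/2}v\|_{L^2}$ is an equivalent norm for large $c$, and $A$ is self-adjoint in it. The map
\[
 F(v)=g(x,u_*+v)-g(x,u_*)-g_u(x,u_*)v
\]
sends the space into itself and has bounded derivatives of all orders on bounded sets. Theorem~\ref{main} therefore applies to every linearly stable equilibrium, and Theorem~\ref{saddle} to every hyperbolic one. The same argument covers the Swift--Hohenberg equation on a torus, and the zero solution of the linearly damped complex Ginzburg--Landau equation on $\mathbb R^d$, where the spectrum is continuous.
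\end{example}

\subsection{An Obstruction from Infinitely Many Resonances}

System \eqref{pqr} contains infinitely many copies of the triangular flow studied in \cite[Section~6]{KL}, with rates $(1,\mu,\mu+1)$ and $\mu\to\infty$. Each copy is $C^1$-linearizable, but not uniformly so.

\begin{proof}[Proof of Theorem~\ref{sharp}(a)]
The linear part is self-adjoint and positive, and $H^1(\mathbb T)$ is an algebra, so Theorem~\ref{main} applies.

Suppose $h$ is a $C^1$ local diffeomorphism with $h(0)=0$ and $h\circ S_t=T(t)\circ h$. Since $Dh(0)$ commutes with $T(t)$, we may assume $Dh(0)=\Id$. Let $\ell$ be a Lipschitz constant of $h$ near zero. Normalize the norm so that the constant function one is a unit vector, and let $e_j$ be the unit multiple of $\cos jx$. The states $(p,qe_j,re_j)$ with $p,q,r\in\mathbb R$ form an invariant subspace. With $\mu=1+j^2$, the flow on it is
\[
 (p,q,r)\longmapsto\big(e^{-t}p,\ e^{-\mu t}q,\ e^{-(\mu+1)t}(r+tpq)\big).
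\]
It preserves a small ball whose radius does not depend on $j$.

Let $\phi_j(p,q,r)$ be the component of $h$ along $(0,0,e_j)$. The flow multiplies it by $e^{-(\mu+1)t}$. Hence $\partial_r\phi_j$ is constant along orbits, and by continuity at zero it equals one. Thus $\phi_j=r+g_j(p,q)$. Put
\[
 \gamma_j(p,q)=\frac{g_j(p,q)-g_j(p,0)}{q},\qquad \gamma_j(p,0)=\partial_qg_j(p,0).
\]
For $0<p\leq\varrho$ and $0\leq q\leq\varrho$, with $\varrho$ small and independent of $j$, we obtain
\begin{equation}\label{gam}
 \gamma_j(e^{-t}p,e^{-\mu t}q)=e^{-t}\big(\gamma_j(p,q)-tp\big).
\end{equation}
Also $|\gamma_j|\leq\ell$, and for $q>0$ the function $\gamma_j(\cdot,q)$ is Lipschitz with constant $2\ell/q$. At $q=0$, equation \eqref{gam} gives $\gamma_j(p,0)=p(c_j+\log p)$, and the constants $c_j$ are bounded.

Fix $p$ and $q>0$. Apply \eqref{gam} at $(p,\varrho)$ with $t=\mu^{-1}\log(\varrho/q)$. As $j\to\infty$ this time tends to zero, so $\gamma_j(p,q)-\gamma_j(p,\varrho)\to0$. On the other hand, $h$ is Fr\'echet differentiable at $(p,0,0)$. Therefore $\gamma_j(p,q)\to\gamma_j(p,0)$ as $q\to0$, uniformly in $j$. It follows that
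\[
 \gamma_j(p,\varrho)-p(c_j+\log p)\to0\qquad(j\to\infty).
\]
Along a subsequence $c_j\to c$. Then $p(c+\log p)$ is Lipschitz on $(0,\varrho)$ with constant $2\ell/\varrho$, which is false.
\end{proof}

\subsection{An Obstruction from Enhanced Dissipation}

A decaying shear flow damps short waves by an unbounded extra factor, without changing their asymptotic decay rates. A bi-Lipschitz conjugacy cannot reproduce this. We first prove the required estimate, following the idea of \cite{CKRZ}.

\begin{lemma}\label{ed}
Let $\phi_t=\phi_{yy}-\ri\Lambda e^{-t}\sin y\,\phi$ on $\mathbb T$. The $L^2$ norm of $\phi$ is nonincreasing, and $\|\phi(1)\|\leq C\Lambda^{-1/16}\|\phi(0)\|$ for large $\Lambda$.
\end{lemma}

\begin{proof}
Let $\|\phi(0)\|=1$. The energy identity gives monotonicity and $\int_0^1\|\phi_y\|^2\,dt\leq1/2$. Put $h=\Lambda^{-3/4}\leq1/2$. There is $t_0\in[0,1/2]$ such that, with $t_1=t_0+h$,
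\[
 \|\phi_y(t_0)\|^2+\|\phi_y(t_1)\|^2\leq2 .
\]
Let $\psi(t)=\exp\big(-\ri\Lambda(e^{-t_0}-e^{-t})\sin y\big)\phi(t_0)$ be the solution without diffusion. On $[t_0,t_1]$ we have $\|\psi_y\|\leq C\Lambda^{1/4}$ and
\[
 \frac{d}{dt}\|\phi-\psi\|^2=-2\|\phi_y\|^2+2\re\langle\phi_y,\psi_y\rangle\leq\tfrac12\|\psi_y\|^2 .
\]
Hence $\|\phi(t_1)-\psi(t_1)\|\leq C\Lambda^{-1/8}$.

The product $\phi(t_0)\overline{\phi(t_1)}$ is bounded in $W^{1,1}(\mathbb T)$, and $\Lambda(e^{-t_0}-e^{-t_1})\geq\Lambda^{1/4}/e$. Van der Corput's lemma gives $|\langle\psi(t_1),\phi(t_1)\rangle|\leq C\Lambda^{-1/8}$. Together, these estimates give $\|\phi(t_1)\|^2\leq C\Lambda^{-1/8}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sharp}(b)]
Suppose that $K$ exists, and let $\ell$ bound the Lipschitz constants of $K$ and $K^{-1}$. For small $c_0>0$, the field $u_*=c_0\sin x_2\,e_1$ equals $K(\xi)$ for some $\xi$. Its orbit is $e^{-t}u_*$. Let $\mathcal T_t=DS_t(u_*)$. By parabolic smoothing, this Fr\'echet derivative is a compact operator for $t>0$. Fix an integer $N$, put $n=N^2$, and let $E$ be the eigenspace of the Stokes operator for the eigenvalue $n$. Unmarked norms are those of $H^\alpha$.

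\emph{Step 1: passage to the linearized equation.} The maps
\[
 v_h(b)=\frac{K(\xi+hb)-K(\xi)}{h},\qquad b\in E,
\]
are $\ell$-Lipschitz and vanish at zero. By a diagonal argument, along some sequence $h\to0$ they converge weakly at every $b$ to a limit $v(b)$, with $\|v(b)\|\leq\ell\|b\|$. For integers $j\geq1$, compactness of $\mathcal T_j$ gives the norm convergence
\[
 \frac{K(e^{j\Delta}\xi+he^{-nj}b)-K(e^{j\Delta}\xi)}{h}=\mathcal T_jv_h(b)+o(1)\longrightarrow\mathcal T_jv(b).
\]
Consequently,
\begin{equation}\label{bilip}
 \ell^{-1}\|b-b'\|\leq e^{nj}\big\|\mathcal T_j\big(v(b)-v(b')\big)\big\|\leq\ell\|b-b'\| .
\end{equation}

\emph{Step 2: asymptotic amplitudes.} By \eqref{bilip}, the solution $z(t)=\mathcal T_tv(b)$ is $O(e^{-nt})$. It solves the Stokes equation with a forcing that is $O(e^{-(n+1)t})$ in $H^{\alpha-1}$. The eigenvalues are integers. Duhamel's formula shows that the part of $z$ with eigenvalues above $n$ is $O((1+t)e^{-(n+1)t})$. Integrating from $t=\infty$ shows that the part with eigenvalues below $n$ is $O(e^{-(n+1)t})$. The $E$-component of $e^{nt}z(t)$ has an integrable derivative. Hence
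\[
 \Xi(b)=\lim_{t\to\infty}e^{nt}\mathcal T_tv(b)\in E
\]
exists. By \eqref{bilip}, $\Xi:E\to E$ is bi-Lipschitz with constant $\ell$, and $\Xi(0)=0$. Its image is closed, and it is open by invariance of domain, so $\Xi$ is onto. Choose $b$ such that $\Xi(b)$ is a unit multiple of $\cos(Nx_1)e_2$. Then $\|b\|\leq\ell$ and $\|z(0)\|\leq\ell^2$.

\emph{Step 3: the contradiction.} Put $\omega=\partial_1z_2-\partial_2z_1$, averaged over $x_3$ if $d=3$. In both dimensions it solves the planar equation
\[
 \omega_t=\Delta\omega-c_0e^{-t}\sin x_2\;\partial_1(1+\Delta^{-1})\omega .
\]
Write its $N$-th Fourier coefficient in $x_1$ as $e^{-nt}\phi(t,y)$, where $y=x_2$. Then
\[
 \phi_t=\phi_{yy}-\ri c_0Ne^{-t}\sin y\,\phi+\ri c_0Ne^{-t}\sin y\,(N^2-\partial_y^2)^{-1}\phi .
\]
The operator in the last term has norm at most $c_0e^{-t}/N$ on $L^2$. Lemma~\ref{ed} and Duhamel's formula give
\[
 \sup_{t\geq1}\|\phi(t)\|_{L^2}\leq CN^{-1/16}\|\phi(0)\|_{L^2},
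\]
where $C$ depends on $c_0$ but not on $N$.

All wave vectors contributing to $\phi$ have length at least $N$, so $\|\phi(0)\|_{L^2}\leq CN^{1-\alpha}\ell^2$. By the choice of $b$, however, $\lim_{t\to\infty}\|\phi(t)\|_{L^2}\geq C^{-1}N^{1-\alpha}$. Thus $1\leq C\ell^2N^{-1/16}$, which fails for large $N$.
\end{proof}

\section{Conclusion and Further Perspectives}\label{conclusion}

For normal linear parts, the results separate the two effects that \cite{KL} proposed to distinguish. Resonances, even infinitely many, do not prevent a bi-Lipschitz linearization of a stable equilibrium of \eqref{eq}. They can prevent the derivative from being continuous in norm. A nonlinearity that loses a derivative can destroy bi-Lipschitz linearizability altogether, and it does so for the Navier--Stokes equations.

Several questions remain open here. We do not know whether the Navier--Stokes equations admit a bi-H\"older linearization at rest. The exponent in Theorem~\ref{saddle} is small, and we have not determined whether every exponent below one can be reached. We have not optimized the smoothness required of $F$. Finally, general reaction--diffusion systems and delay equations have non-normal linear parts. In view of \cite{RS2}, an extension of Theorem~\ref{main} to them should be expected to require some control of the Jordan structure at large decay rates.

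\end{document}
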